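\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\title{Log canonicity and finite generation for moduli spaces of sheaves on Poisson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a rational Poisson surface whose anticanonical curve has at worst nodes. We prove that moduli spaces of sheaves on $X$ are log Calabi--Yau for every polarization, and of Fano type when $X$ is a weak del Pezzo surface. We also prove that moduli spaces of rank two sheaves on a toric surface need not be Mori dream spaces.
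\end{abstract}

\section*{Introduction}

Mukai's symplectic form \cite{Muk} trivializes the canonical bundle of a moduli space of sheaves on a K3 surface. The birational geometry of such a space is therefore that of a Calabi--Yau variety, and Bayer and Macr\`{\i} \cite{BM} described it by wall-crossing. On a Poisson surface the symplectic form becomes a Poisson structure \cite{Bo}, whose leaves are obtained by fixing the restriction of the sheaf to the anticanonical curve \cite{Ra}. Li and Zhao \cite{LZ} extended this structure to certain Bridgeland moduli spaces. They did so as a first step towards the minimal model program for moduli spaces of sheaves on Poisson surfaces.

Before asking whether wall-crossing realizes this program, one has to know whether the program can be run. On the projective plane the moduli spaces are Mori dream spaces \cite{CHW}, and their models come from wall-crossing \cite{LZ2}. The Mori dream property is also known on del Pezzo surfaces for the anticanonical polarization and coprime invariants \cite{BMW}, and for all polarizations in one family of fourfolds \cite{CCF}. These results rest on a model whose anticanonical class is nef and big. Here we use the Poisson structure instead.

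\begin{theorem*}[Theorems \ref{thm:lc}, \ref{thm:klt}, \ref{thm:fano} and \ref{thm:toric}]
Let $X$ be a smooth projective rational surface with an anticanonical curve that is smooth or nodal, and let $H$ be any polarization. Let $M$ be a component, containing a stable sheaf, of a moduli space of $H$-Gieseker semistable sheaves of rank $r\geq 2$.
\begin{enumerate}
\item The Poisson structure determines an effective $\mathbb Q$-divisor $\Delta$ such that $2(K_M+\Delta)\sim 0$ and $(M,\Delta)$ is log canonical.
\item If $X$ is a rational elliptic surface with a section, then $M$ underlies a klt Calabi--Yau pair. If $X$ is a weak del Pezzo surface, or if $X$ is toric and $r$ divides $c_1$, then $M$ is of Fano type, hence a Mori dream space.
\item There are a toric surface $X$ of Picard number $14$ and a divisor $L$ on it such that $M_H(2,L,c_2)$ is not a Mori dream space, for every $H$ and all $c_2\gg0$.
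\end{enumerate}
\end{theorem*}

Part (1) is the Poisson counterpart of the triviality of the canonical bundle. It also applies to the Bridgeland moduli spaces of \cite{LZ}, and it makes their birational wall-crossings crepant. Part (3) shows that the finite chamber structure found on the plane does not extend to all Poisson surfaces, not even to toric ones. The analogue of (1) in positive characteristic is Frobenius splitting. This was proved for Hilbert schemes in \cite{KT}, and is studied for moduli spaces on Poisson surfaces in the recent preprint \cite{Pe}.

The proofs have two main ingredients. For (1) and (2), we never examine the singularities of $\Delta$. We write the symplectic form on a general leaf as a sum of pullbacks of the logarithmic form on $X$, so that it has logarithmic poles on every model. This is a version relative to the boundary of the description of $2$-forms by zero-cycles due to Mumford \cite{Mum} and O'Grady \cite{OG}. For (3), we construct an elliptic curve of sheaves along which the tangent bundle of the moduli space is semistable of degree zero. Finite generation would then produce complete curves in a general symplectic leaf. These are excluded by a non-torsion line bundle on the anticanonical curve, as in Zariski's example \cite{Za}.\\

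\textbf{Future work.} We do not decide which of the models provided by (2) are Bridgeland moduli spaces. Nor do we classify the data $(X,r,c_1)$ for which finite generation holds. By (2) and (3), the answer depends on $c_1$ modulo $r$ and not only on the surface.

\section*{Notation}

We work over $\C$. The surface $X$ is smooth, projective and rational. We fix $s\in H^0(X,-K_X)$ whose divisor $D$ is reduced with at worst nodes. Thus $D$ is an elliptic curve or a cycle of rational curves, and $\omega=s^{-1}$ is a $2$-form with logarithmic poles along $D$. Restrictions of complexes are derived.

A normal projective variety is \emph{of Fano type} if it has a klt boundary $\Delta$ that is big and satisfies $K+\Delta\sim_{\mathbb Q}0$. We call it a \emph{Mori dream space} if it has a small $\mathbb Q$-factorial modification that is one in the sense of \cite{HK}. The first property implies the second \cite{BCHM}.

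\section{Moduli spaces}

\subsection{Models}

Let $\cS$ be the algebraic space of objects $E\in \mathrm D^b(X)$ with $\Hom(E,E)=\C$ and $\Ext^i(E,E)=0$ for $i\neq 0,1$ \cite{In,Lie}. It is smooth, but not separated. Its tangent and cotangent spaces are $T=\Ext^1(E,E)$ and $T^*=\Ext^1(E,E\otimes K_X)$. The Poisson structure is the map $B:T^*\to T$ given by multiplication by $s$. It is antisymmetric \cite[Lemma 3.1]{LZ}.

\begin{defn}
A \emph{model} of a connected component $\cS_0$ of $\cS$ is a normal projective variety $M$ with a birational map $M\dashrightarrow\cS_0$ that has the following property. Every prime divisor of $M$ meets the image of an \'etale morphism $S\to M$ for which $S\dashrightarrow \cS_0$ extends to an \'etale morphism.
\end{defn}

Sections of $-nK_{\cS_0}$ give sections of $-nK_M$ on every model. If a projective Bridgeland moduli space consists of stable objects with $\Ext^{\geq2}(E,E)=0$, as in \cite{LZ}, then its components are models. For projectivity see \cite{MY}.

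\begin{lemma}\label{lem:model}
Let $M$ be a component, containing a stable sheaf, of a Gieseker moduli space of rank $r\geq2$. Then $M$ is a model, the charts $S$ can be chosen to parametrize semistable sheaves, and the general sheaf in $M$ is locally free.
\end{lemma}

\begin{proof}
Since $K_X.H<0$, every semistable $E$ has $\Hom(E^{\vee\vee},E^{\vee\vee}\otimes K_X)=0$. Hence $\Ext^2(E,E)=0$ and $M$ is normal. Moreover all local deformations of $E$ globalize, so the general sheaf is locally free \cite{Ar}. The stable locus is open in $\cS$. It remains to treat a prime divisor $P$ of strictly semistable points.

Let $\bigoplus A_i^{\oplus n_i}$ be a general point of $P$, with the $A_i$ stable and distinct. By Luna's slice theorem, the moduli stack is \'etale locally the stack of representations of dimension $(n_i)$ of the quiver with $a_{ij}=\dim\Ext^1(A_i,A_j)$ arrows from $i$ to $j$. Stable sheaves correspond to simple representations, so these exist. Put $s_i=\sum_{j\neq i}a_{ij}n_j$. Since $\dim P=\sum a_{ii}$, we have
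\[
0=\dim M-1-\dim P=\sum_i\big(a_{ii}(n_i^2-1)+n_i(s_i-n_i)\big).
\]
For a single vertex this reads $(a_{11}-1)(n_1^2-1)=1$, which is impossible. So there are several vertices. The existence of a simple representation implies that the quiver is strongly connected, and that $s_i\geq n_i$ whenever $a_{ii}=0$. If $a_{ii}>0$, the $i$-th term is at least $n_is_i-1$. Hence every term vanishes, $s_i=n_i$ for all $i$, and $n_i=1$ at a vertex with a loop.

Following the arrows from a vertex with minimal $n_i$, we see that the quiver is an oriented cycle with loops attached and that all $n_i$ are equal. They equal $1$ even if there are no loops, because a simple representation of a cycle has dimension at most one at each vertex. Now set all but one of the arrows of the cycle equal to $1$. This slice consists of representations with only scalar endomorphisms and maps isomorphically to the quotient. It gives the required chart.
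\end{proof}

\subsection{Determinant line bundles}

A universal object $\cE$ exists locally on $\cS$, and $\mathcal A=R\mathcal Hom(\cE,\cE)$ exists globally on $X\times\cS$. For $u\in K(X)$ put $\lambda(u)=\det Rp_*(\mathcal A\otimes u)$, where $p$ is the projection to $\cS$. Then
\[
\lambda(\cO_X)=K_\cS,\qquad \lambda(K_X)=K_\cS^{-1},\qquad \lambda(\cO_x)=\cO .
\]
For a curve $\Gamma\subset X$ put $\lambda_\Gamma=\lambda(\cO_\Gamma)^{-1}$. By additivity,
\begin{equation}\label{eq:K}
\lambda_\Gamma\cong K_\cS^{-2j}\qquad\text{for }\Gamma\in|-jK_X|.
\end{equation}
The next lemma is a standard property of Donaldson's line bundle; compare \cite[\S8.2]{HL}.

\begin{lemma}\label{lem:theta}
Let $E\in\cS$ be a $\mu_H$-stable vector bundle, and let $\Gamma\in|jH|$ be general with $j\gg0$. On the open subspace of torsion-free sheaves in the component of $E$, the sections of some power of $\lambda_\Gamma$ give a map that is defined and quasi-finite near $E$.
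\end{lemma}

\begin{proof}
The bundle $E|_\Gamma$ is stable by the Mehta--Ramanathan theorem, and $H^1(\mathcal End(E)(-\Gamma))=0$. So restriction to the moduli space $N$ of semistable bundles on $\Gamma$ with fixed determinant is an immersion at $E$.

Let $G$ be a bundle on $\Gamma$ with $\chi(G)=0$. Over the torsion-free locus, $Rp_*(\mathcal A\otimes G)$ has rank zero and amplitude $[0,1]$. Its determinant is therefore a section of $\lambda_\Gamma^{\mathrm{rk}\,G}$. Near $E$ these sections are pulled back from $N$. There they belong to powers of an ample line bundle \cite{DN}, and they have no common zero because $\mathcal End$ of a semistable bundle is semistable \cite{Fa}. Hence they define a finite map on $N$.
\end{proof}

\section{Log canonicity}

\subsection{Restriction to the anticanonical curve}

Fix a component $\cS_0$. Throughout this section we assume:
\begin{itemize}
\item[$(*)$] $D$ is smooth, or the general member of $\cS_0$ is a vector bundle near $D$.
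\end{itemize}
Let $k$ be an algebraic closure of the function field of $\cS_0$. Let $E\in\mathrm D^b(X_k)$ be the generic object, and put $V=E|_D$.

Given $u\in\Der_\C(k)$, pulling back along $1+\epsilon u:k\to k[\epsilon]$ deforms any object $W$ over $k$. We write $\kappa_W(u)\in\Ext^1(W,W)$ for the class of this deformation. It commutes with morphisms and with restriction to $D$. It vanishes if $u$ kills a field of definition of $W$. The map $\kappa_E$ identifies $T$ with $\Der_\C(k)$ and $T^*$ with $\Omega^1_{k/\C}$.

The triangle $E\otimes K_X\to E\to V$ gives an exact sequence
\begin{equation}\label{eq:les}
0\to k\to \End(V)\xrightarrow{\partial}T^*\xrightarrow{B}T\xrightarrow{\rho}\Ext^1_D(V,V)\to k\to0 .
\end{equation}
Under Serre duality on $X$ and on $D$, the maps $\partial$ and $\rho$ are transposes of each other up to sign.

Write $V=V_1\oplus\dots\oplus V_g$ with $V_i$ indecomposable, and let $e_i$ be the corresponding idempotents. Put $t_i=\det V_i\in\Pic(D)(k)$. Let $\tau_i\in\Omega^1_{k/\C}$ be the pullback by $t_i$ of a fixed nonzero invariant $1$-form on $\Pic(D)$. Let $k_0\subset k$ be the algebraic closure of the field generated by the $t_i$.

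\begin{lemma}\label{lem:split}
The object $V$ is defined over $k_0$, and $\End(V)=\bigoplus ke_i$. After rescaling the invariant form, $\partial e_i=\tau_i$. Consequently the $\tau_i$ span $\ker B$, their only relation is $\sum\tau_i=0$, and $\mathrm{im}\,B=\Der(k/k_0)$.
\end{lemma}

\begin{proof}
An indecomposable vector bundle on $D_k$ has the form $W\otimes\xi$, with $W$ defined over $\C$ and $\xi\in\Pic^0(D)(k)$. For elliptic curves this is in \cite{At}. For cycles it follows from the description of such bundles as direct images, under \'etale covers, of line bundles tensored with unipotent bundles \cite{DG}, \cite[Theorem 3.15]{BBDG}. If $D$ is smooth, the only other indecomposable objects up to shift are the sheaves $\cO_{nx}$.

In every case $V_i$ belongs to a one-parameter family over $\C$ whose determinant map is \'etale. So $V$ is defined over $k_0$, and $\rho(T)$ lies in the span of $g$ classes in $\Ext^1(V_i,V_i)$, each with nonzero trace. Since $\det E$ is constant, $\rho(T)$ is traceless, and thus $\dim\rho(T)\leq g-1$. On the other hand $\dim\rho(T)=\dim\End(V)-1$ by \eqref{eq:les}. Hence $\dim\End(V)=g$. Finally,
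\[
\langle\partial e_i,u\rangle=\pm\,\mathrm{tr}\,\kappa_{V_i}(u)=\pm\,\kappa_{\det V_i}(u),
\]
and the remaining assertions follow from \eqref{eq:les}.
\end{proof}

\subsection{The volume form}

The formula $\Omega(B\alpha,u)=\langle\alpha,u\rangle$ defines a symplectic form $\Omega\in\Omega^2_{k/k_0}$ on $\mathrm{im}\,B$. Let $2m$ be its rank. The top-degree form
\[
\vol=\Omega^m\wedge\tau_1\wedge\dots\wedge\tau_{g-1}
\]
is nonzero and does not depend on the lift of $\Omega$ to $\Omega^2_{k/\C}$. The Galois group permutes the $e_i$, so it preserves $\vol$ up to sign. Hence $\vol^{\otimes2}$ is a rational bicanonical form on $\cS_0$. On a model $M$ we define
\[
\Delta=-\tfrac12\,\mathrm{div}(\vol^{\otimes2}).
\]
If $g=1$, this is the Pfaffian divisor of the Poisson structure.

\begin{lemma}\label{lem:eff}
The form $\vol^{\otimes2}$ has no zeros on $\cS_0$. In particular $\Delta\geq0$.
\end{lemma}

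\begin{proof}
Let $R$ be the local ring of a prime divisor on an \'etale chart that carries a universal object $\cE$. The sequence $\End(\cE|_{D_R})\to T^*_R\to T_R$ is exact, and its last two terms are free. Choose a basis $\alpha_1,\dots,\alpha_{g-1},\beta_1,\dots,\beta_{2m}$ of $T_R^*$ such that the $\alpha_j$ span $\ker B$.

Write $\alpha_j=\partial\phi_j$ and $\phi_j=\sum a_{ji}e_i$. Since $\End(\cE|_{D_R})$ is a finite $R$-algebra, the eigenvalues $a_{ji}$ are integral over $R$. Therefore
\[
\alpha_1\wedge\dots\wedge\alpha_{g-1}=a\,\tau_1\wedge\dots\wedge\tau_{g-1}
\]
with $a$ integral over $R$. Let $b\in R$ be the Pfaffian of the matrix $\langle\beta_i,B\beta_j\rangle$. Then
\begin{equation}\label{eq:ab}
\vol=\pm\frac{m!}{ab}\,\beta_1\wedge\dots\wedge\beta_{2m}\wedge\alpha_1\wedge\dots\wedge\alpha_{g-1},
\end{equation}
which proves the lemma.
\end{proof}

\subsection{Zero-cycles}

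\begin{lemma}\label{lem:cycle}
There are points $x_1,\dots,x_n\in(X\setminus D)(k)$ and a constant $c\in\C^*$ such that $\Omega=c\sum x_j^*\omega$ in $\Omega^2_{k/k_0}$.

Suppose moreover that $R\subset k$ is a discrete valuation ring containing a subfield $k_1\subset k_0$, and that $E$ comes from a perfect complex on $X_R$ whose restriction to $D_R$ is defined over $k_1$. Then the $x_j$ can be chosen so that their closures in $X_R$ do not meet $D_R$.
\end{lemma}

\begin{proof}
Let $W\in\mathrm D^b(X_k)$ be any object such that $W|_D$ is defined over $k_0$. For $u\in\Der(k/k_0)$ the class $\kappa_W(u)$ restricts to zero on $D$. So it equals $s\alpha$ for some $\alpha\in\Ext^1(W,W\otimes K_X)$. Put
\[
\Omega_W(u,u')=\Tr\big(\alpha\circ\kappa_W(u')\big),\qquad u,u'\in\Der(k/k_0).
\]
This does not depend on $\alpha$, because $\kappa_W(u')$ is also divisible by $s$. We have $\Omega_E=\Omega$, and a shift of $W$ changes at most the sign.

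Consider a triangle $P\xrightarrow{f}W\xrightarrow{h}W'$ in which $P$ is defined over $\C$ and the morphism $f|_D$ is defined over $k_0$. We claim that $\Omega_{W'}=\pm\Omega_W$. Pulling back $f$ along $1+\epsilon u$ gives a deformation of $W$ together with a morphism from the trivial deformation of $P$. Such a deformation has a class $\beta(u)\in\Ext^1(W',W)$, and up to universal signs
\[
\kappa_W(u)=\beta(u)\circ h,\qquad \kappa_{W'}(u)=h\circ\beta(u).
\]
The class $\beta(u)$ restricts to zero on $D$, so $\beta(u)=s\gamma$ with $\gamma\in\Ext^1(W',W\otimes K_X)$. Up to sign, the two forms are then $\Tr(\gamma\, h\,\beta(u')\,h)$ and $\Tr(h\,\gamma\, h\,\beta(u'))$. The claim follows from the cyclicity of the trace.

We now apply the claim in three steps, starting from $W=E$. Let $\cO(1)$ be ample.

First, shift $W$ so that its top cohomology sheaf is in degree $0$. For $N\gg0$ the map
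\[
\Hom(\cO(-N),W)\to\Hom(\cO_D(-N),W|_D)
\]
is surjective. Lift a $k_0$-basis of the target and add generators of the kernel. The resulting morphism $\cO(-N)^{\oplus l}\to W$ is surjective on $\mathcal H^0$, and its restriction to $D$ is defined over $k_0$. Unless $W$ is a vector bundle, passing to the cone shortens the Tor-amplitude. So we may assume that $W$ is a vector bundle, say of rank $r'$.

Second, for $N\gg0$ choose $r'-1$ sections of $W(N)|_D$ that are defined over $k_0$ and independent at every point of $D$. They lift to $X$, and $W(N)(-D)$ is globally generated. By Bertini's theorem, general lifts degenerate along a reduced finite set $Z=\{x_j\}$ disjoint from $D$. Their cokernel is $I_Z\otimes L$, where $L$ is a line bundle and hence is defined over $\C$.

Third, apply the claim to $L\to\cO_Z\to I_Z\otimes L[1]$. We obtain $\Omega=\pm\Omega_{\cO_Z}$. For a point $x$, the algebra $\Ext^*(\cO_x,\cO_x)$ is the exterior algebra on $T_xX$, and $\kappa_{\cO_x}(u)=dx(u)$. So $\Omega_{\cO_x}$ is a universal nonzero multiple of $x^*\omega$.

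For the last assertion, carry out the first two steps on $X_R$, with $k_1$ in place of $k_0$. The sections in the second step are then independent at every point of $D_R$.
\end{proof}

Let $w$ be a divisorial valuation of a function field, with valuation ring $R$ and uniformizer $z$. A form is \emph{logarithmic at $w$} if it lies in the exterior algebra of $\Omega^1_R+R\,dz/z$. The log discrepancy of $(M,\Delta)$ at $w$ is $1+\frac12\mathrm{ord}_w(\vol^{\otimes2})$. Under a finite field extension this number is multiplied by the ramification index, so its sign can be tested after any such extension.

\begin{theorem}\label{thm:lc}
Let $M$ be a model of a component satisfying $(*)$. Then $\Delta$ is effective, $2(K_M+\Delta)\sim0$, and $(M,\Delta)$ is log canonical. The birational map between two models of the same component is crepant.
\end{theorem}

\begin{proof}
By the definition of $\Delta$ and Lemma \ref{lem:eff}, only log canonicity remains. Pass to a finite extension of $\C(M)$ over which the $x_j$ and $t_i$ are defined, and let $w$ be a divisorial valuation of it, with ring $R$.

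Each $x_j$ extends to a morphism $\mathrm{Spec}\,R\to X$. Since $D$ has normal crossings, $x_j^*\omega$ is logarithmic at $w$. So is each $\tau_i$, because $\Pic^0(D)$ is an elliptic curve or $\C^*$. By Lemma \ref{lem:cycle},
\begin{equation}\label{eq:vol}
\vol=\Big(c\sum x_j^*\omega\Big)^m\wedge\tau_1\wedge\dots\wedge\tau_{g-1}.
\end{equation}
Hence $\vol$ has at most a simple pole at $w$.
\end{proof}

\begin{rem}
By Kodaira vanishing for log canonical pairs \cite{Fu}, it follows that $H^i(M,A)=0$ for every ample line bundle $A$ and every $i>0$.
\end{rem}

\section{Moduli spaces of Fano type}

\subsection{Pencils of Poisson structures}

\begin{theorem}\label{thm:klt}
Suppose that $|-K_X|$ contains a pencil whose general member is smooth. Then every model $M$ has a klt boundary $\Delta'$ with $K_M+\Delta'\sim_{\mathbb Q}0$.
\end{theorem}

\begin{proof}
Each smooth member $D_t$ of the pencil gives a form $\vol_t$ and a log canonical boundary $\Delta_t$. We will show that a given divisorial valuation $w$ has positive log discrepancy for $\Delta_t$ when $t$ is general. This suffices. Indeed, choose finitely many $t$ such that the sections $\vol_t^{\otimes-2}\in H^0(M,-2K_M)$ span the same subspace as all of them do. Then every $w$ has positive log discrepancy for one of the chosen $\Delta_t$, and their average is klt.

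Blowing up the base points of the pencil and pulling back $E$ changes neither $\Omega$ nor the $\tau_i$. So we may assume that the $D_t$ are the fibers of a morphism $X\to\PP^1$. Extend $w$ to $k$. Let $K$ be a finite extension of $\C(M)$ over which $E$ is defined, and let $R\subset K$ be the valuation ring.

On the generic fiber of $X_K\to\PP^1_K$, which is a curve of genus one, $E$ is a direct sum of shifts of semistable sheaves. Here torsion sheaves count as semistable. By Langton's theorem \cite{La}, each summand extends to a flat family of semistable sheaves over the local ring of $\PP^1_R$ at the generic point of its closed fiber. Spread this family out, glue it to $E$, and extend the result to an object $\cE\in\mathrm D^b(X_R)$. For general $t$, the restriction of $\cE$ to $(D_t)_R$ is a direct sum of shifts of flat families of semistable sheaves. Fix such a $t$, and use the notation of Section 2 for $D=D_t$.

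Suppose first that $w$ is nontrivial on $k_0$. The form $\tau_1\wedge\dots\wedge\tau_{g-1}$ is the pullback of a top-degree form on an abelian variety, and the center of $w$ there is a proper subvariety. So this form is regular and restricts to zero on the divisor of $w$. It is therefore $z$ times a logarithmic form. By \eqref{eq:vol}, $\vol_t$ has no pole at $w$.

Suppose now that $w$ is trivial on $k_0$. After enlarging $K$, the ring $R$ contains a field $k_1\subset k_0$ of definition of the $V_i$, and $V$ splits over $K$. Let $\mathcal G$ be one of the flat families above. By Lemma \ref{lem:split}, its generic fiber is a direct sum of pairwise non-isomorphic stable sheaves $G_i$ of the same slope, all defined over $k_1$. By semicontinuity each $G_i$ maps nontrivially to the special fiber. That fiber is semistable, so it is also $\bigoplus G_i$. Thus $\Hom(G_i\otimes R,\mathcal G)$ has rank one and commutes with base change, and $\mathcal G\cong\bigoplus G_i\otimes R$. The second part of Lemma \ref{lem:cycle} now applies, and every factor in \eqref{eq:vol} is regular at $w$.
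\end{proof}

The hypothesis holds for weak del Pezzo surfaces and for rational elliptic surfaces with a section.

\subsection{Bigness}

The next argument adapts one of Schofield for quivers \cite{Sc}.

\begin{lemma}\label{lem:big}
Let $X$ be a del Pezzo surface, and suppose that the general member of $\cS_0$ is a vector bundle. Then it is $\mu_{-K_X}$-stable, and pluri-anticanonical sections define a generically finite map on the torsion-free locus of $\cS_0$.
\end{lemma}

\begin{proof}
Take $D$ smooth. There are no morphisms between distinct $V_i$, so they have the same slope. Hence $V$ is semistable and $E$ is $\mu_{-K_X}$-semistable.

Suppose that $0\to E_1\to E\to E_2\to0$ is exact over $k$, with $E_1$ and $E_2$ nonzero, torsion-free and of the same slope. All groups $\Ext^2$ between these three sheaves vanish by Serre duality. So $\Ext^1(E,E)\to\Ext^1(E_1,E_2)$ is surjective. It is also zero, since every class in $\Ext^1(E,E)$ has the form $\kappa_E(u)$, and $\kappa$ commutes with the inclusion of $E_1$. Thus $\chi(E_1,E_2)\geq0$.

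As $E$ is simple, $\Hom(E_2,E_1)=0$ and $\Ext^1(E_2,E_1)\neq0$. Thus $\chi(E_2,E_1)<0$. But the two Euler characteristics are equal by Riemann--Roch, because the slopes agree. So $E$ is stable, and we conclude by Lemma \ref{lem:theta} and \eqref{eq:K}.
\end{proof}

\begin{theorem}\label{thm:fano}
Let $M$ be as in Lemma \ref{lem:model}, for any polarization. If $X$ is a weak del Pezzo surface, or if $X$ is toric and $r$ divides $c_1$, then $M$ is of Fano type.
\end{theorem}

\begin{proof}
For a del Pezzo surface, combine Theorem \ref{thm:klt} with Lemmas \ref{lem:model} and \ref{lem:big}.

A weak del Pezzo surface is a limit of del Pezzo surfaces in a family over a smooth curve, and the polarization and Chern character extend. The relative moduli space is a good quotient of a scheme that is smooth over the curve. So it is flat with normal fibers. The bigness of $-K$ therefore passes from the general fiber to $M$ by semicontinuity, and Theorem \ref{thm:klt} applies again.

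Now let $X$ be toric, with toric boundary $D$. Twisting all sheaves by a line bundle, we may regard $M$ as a model of a component with $c_1=0$. For each irreducible component $D_i\cong\PP^1$, the map $T\to H^1(\mathcal End(E|_{D_i}))$ is surjective by \eqref{eq:les}. It is zero, because bundles on $\PP^1$ are defined over $\C$. Hence $E|_{D_i}$ is trivial. So $V$ is given by a monodromy matrix, and its simple summands $V_i$ are line bundles of multidegree zero.

Let $P$ be a prime divisor not contained in $\Delta$, and let $E_P$ be its generic sheaf in a chart. Then $a$ and $b$ in \eqref{eq:ab} are units. Since $a$ is a unit, the $e_i$ belong to $\End(\cE|_{D_R})$ after a finite extension of $R$. Since $b$ is a unit, $\dim\End(E_P|_D)=r$ by \eqref{eq:les}. So $E_P|_D$ is geometrically a direct sum of $r$ simple perfect sheaves of rank one. Such a sheaf has no torsion and is therefore a line bundle. Thus $E_P$ is locally free near $D$ and trivial on each $D_i$.

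Sheaves with these two properties can be pulled back to a common toric blow-up of $X$ and $\PP^2$, and they descend from there to $\PP^2$. This preserves all Ext groups, so it identifies open subspaces of the spaces $\cS$ of the two surfaces. Consequently, pluri-anticanonical sections on the torsion-free locus for $\PP^2$ give rational sections on $M$ with poles only along $\Delta$. By Lemma \ref{lem:big}, $\Delta$ is big, and the component for $\PP^2$ has a Gieseker model. Take a klt Calabi--Yau boundary on that model as in the proof of Theorem \ref{thm:klt}, and let $\Delta'$ be its crepant transform on $M$. By Lemma \ref{lem:eff}, the negative part of $\Delta'$ is supported on $\Delta$. Hence $(1-\epsilon)\Delta+\epsilon\Delta'$ is effective and klt for small $\epsilon>0$.
\end{proof}

\section{Failure of finite generation on toric surfaces}

\subsection{The surface}

Consider the eight rays obtained from $(1,0)$ and $(1,3)$ by rotations through right angles. In this section $X$ is any smooth projective toric surface whose fan contains them, and $D$ is its toric boundary. Adding the rotations of $(1,1)$ and $(1,2)$ gives an example of Picard number $14$.

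Let $\psi$ be the function that is linear between consecutive rays among these eight, with value $\frac32$ on the rotations of $(1,0)$ and value $3$ on those of $(1,3)$. Its linear pieces are the rotations of $(\frac32,\frac32)$ and $(\frac32,\frac12)$. They become integral after adding $(\frac12,\frac12)$, so $\sum\psi(\nu)D_\nu$ is $\mathbb Q$-linearly equivalent to an integral divisor $L$. The jumps of the linear pieces give
\[
L.D_\nu=\begin{cases}-1&\text{for the rotations of }(1,0),\\ \phantom{-}1&\text{for the rotations of }(1,3),\\ \phantom{-}0&\text{for all other rays.}\end{cases}
\]
Hence $K_X.L=0$, $L^2=4(3-\frac32)=6$ and $\chi(L)=4$. The sections of $L$ correspond to the points of $(\frac12,\frac12)+\mathbb Z^2$ satisfying
\[
|m_1|,\,|m_2|\leq\tfrac32,\qquad |3m_1-m_2|,\ |m_1+3m_2|\leq3 .
\]
These are the four points $(\pm\frac12,\pm\frac12)$. So $h^0(L)=4$ and $h^1(L)=h^2(L)=0$. The system $|L|$ embeds $X\setminus D$ into a smooth quadric in $\PP^3$, and we identify $X\setminus D$ with its image.

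The nonzero degrees of $L|_D$ alternate between $1$ and $-1$ around the cycle. A line bundle with this multidegree, or with the opposite one, has no sections and so no cohomology. In particular, multiplication by $s$ gives
\begin{equation}\label{eq:L}
H^*(L+K_X)\cong H^*(L).
\end{equation}

Let $F$ be the fiber class of one of the two rulings. A torsion-free sheaf $E$ is \emph{prioritary} if $\Hom(E,E(K_X+F))=0$. This implies $\Ext^2(E,E)=0$. By a theorem of Walter \cite{Wa}, the stack of prioritary sheaves with given rank and Chern classes is smooth and irreducible. Let $\cP\subset\cS$ be the space of simple prioritary sheaves of rank two with $c_1=L$ and $c_2=n$.

\begin{lemma}\label{lem:codim}
Fix a polarization $H$. For $n\gg0$, the sheaves that are not $\mu_H$-stable have codimension at least two in $\cP$.
\end{lemma}

\begin{proof}
Such a sheaf is an extension $0\to E_1\to E\to E_2\to0$, where $E_i=I_{Z_i}(L_i)$ and $\zeta=L_1-L_2$ satisfies $\zeta.H\geq0$. Since $\Ext^2(E_2,E_1)=0$, the stack of these extensions has dimension $-\chi(E,E)+\chi(E_1,E_2)$. So the codimension is at least
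\[
-\chi(E_1,E_2)=\ell(Z_1)+\ell(Z_2)-\chi(\zeta+K_X)=n-1+\tfrac14\big(K_X^2-L^2-(\zeta+K_X)^2\big).
\]
Suppose that $\zeta.F\geq3$. As $E$ is prioritary, $H^0(I_{Z_1}(\zeta+K_X+F))=0$. Also $H^2(\zeta+K_X+F)=0$. Therefore
\[
\ell(Z_1)\geq\chi(\zeta+K_X+F)=\chi(\zeta+K_X)+\zeta.F-1,
\]
and the codimension is at least two.

Suppose that $\zeta.F\leq2$, so that $(\zeta+K_X).F\leq0$. If $(\zeta+K_X)^2>0$, then $\zeta+K_X$ lies in the negative cone, and $K_X.H\leq(\zeta+K_X).H<0$. By the Hodge index theorem, $(\zeta+K_X)^2\leq(K_X.H)^2/H^2$ in all cases. So the codimension tends to infinity with $n$.
\end{proof}

\subsection{An elliptic curve of sheaves}

Let $C\subset\PP^3$ be a general elliptic quartic. It meets the quadric in eight distinct points $x_1,\dots,x_8\in X\setminus D$. Put $A=\cO_C(1)$ and $W=H^0(X,L)=H^0(C,A)$. The identity in $W\otimes W^*=H^0(L)\otimes H^1(A^{-1})$ defines an extension on $X\times C$:
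\[
0\to L\boxtimes A^{-1}\to\cF\to\cO\to0 .
\]
Its restriction to each $X\times\{c\}$ is $\cO\oplus L$. For $x\in X\setminus D$, the extension class of the bundle $\cF_x$ on $C$ is the point $x\in\PP^3$. So for an effective divisor $\gamma$ on $C$, the inclusion $\cO(-\gamma)\to\cO$ lifts to $\cF_x$ exactly when $x$ lies in the span of $\gamma$. If $\gamma$ is minimal with this property, the lift is a subbundle.

For $i\leq8$ take $\gamma_i=x_i$. Choose further distinct points $x_9,\dots,x_n\in X\setminus D$. Each lies on a quadric containing $C$, and a line of that quadric through $x_i$ meets $C$ in a divisor $\gamma_i$ of degree two. For every $i$ we obtain
\[
0\to\cO(-\gamma_i)\to\cF_{x_i}\to Q_i\to0,\qquad Q_i\cong A^{-1}(\gamma_i).
\]
Put $\cQ=\bigoplus\cO_{x_i}\boxtimes Q_i$ and $\cE=\ker(\cF\to\cQ)$. This is a flat family over $C$ of torsion-free sheaves with $c_1=L$ and $c_2=n$. (For $n=8$, the choices of such quotients of $\cO\oplus L$ form $(\PP^1)^8$ modulo $\mathbb G_a^4\rtimes\mathbb G_m$. This is an action of the type used by Nagata and Mukai for Hilbert's fourteenth problem \cite{Muk2}.)

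\begin{lemma}\label{lem:acyclic}
For general $\xi\in\Pic^0(C)$ we have $\Ext^*_{X\times C}(\cE,\cE\otimes\xi)=0$.
\end{lemma}

\begin{proof}
We use the spectral sequence of the two-term complex $\cF\to\cQ$. Every line bundle of degree zero on $C$ that occurs below becomes acyclic after twisting by $\xi$. In particular $\Ext^*(\cQ,\cQ\otimes\xi)=0$, and the points $x_i$ with $i>8$ contribute nothing. By \eqref{eq:L} and Serre duality, $L^{-1}$ has cohomology only in degree two. So four groups remain, each of dimension $16$, with two differentials:
\[
\Ext^1(\cF,\cF\otimes\xi)\xrightarrow{d}\Ext^1(\cF,\cQ\otimes\xi),\qquad
\Ext^2(\cQ,\cF\otimes\xi)\xrightarrow{d'}\Ext^2(\cF,\cF\otimes\xi).
\]
Again by Serre duality and \eqref{eq:L}, $d'$ is the transpose of the map $d$ for $\xi^{-1}$. So it suffices to show that $d$ is injective.

Put $A'=A\otimes\xi^{-1}$. Then $d$ is the natural map
\[
W\otimes H^1(A'^{-1})\to\bigoplus_{i\leq8}H^1\big(A'^{-1}(2x_i)\big).
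\]
Let $C'$ be the quartic given by $|A'|$. An element of $\ker d$ is a linear map $\Phi:W^*\to H^0(A')^*$ that sends each $x_i$ into the tangent line of $C'$ at $x_i$. Since $C'$ is an intersection of two quadrics, its tangent lines form the kernel $J$ in an exact sequence
\[
0\to J\to H^0(A')^*\otimes\cO_C\to A'^{\oplus2}\to0,
\]
and $J$ is an extension of $A'^{-1}$ by itself. The composite of $A^{-1}\subset W^*\otimes\cO_C$ with $\Phi$ and the projection is a section of $(A\otimes A')^{\oplus2}$ vanishing on $x_1+\dots+x_8\in|A^2|$. It is therefore a section of $(\xi^{-1})^{\oplus2}$, hence zero. So $\Phi$ maps $A^{-1}$ into $J$. But $\Hom(A^{-1},J)=0$, because $H^0(\xi)=0$. As $C$ spans $\PP^3$, we get $\Phi=0$.
\end{proof}

\begin{lemma}\label{lem:curve}
For $n\gg0$ the points $x_i$ can be chosen so that $\cE$ defines a morphism $f:C\to\cP$. The bundle $f^*T_\cP$ is semistable of degree zero. A line bundle $\Lambda$ on $\cP$ with $\deg f^*\Lambda<0$ has no nonzero sections.
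\end{lemma}

\begin{proof}
A morphism $\cE_c\to\cE_c(K_X+F)$ extends to the double dual $\cO\oplus L$. Neither $K_X+F$ nor $K_X+F-L$ is effective, so the morphism is given by some $\phi\in H^0(L+K_X+F)$. It preserves $\cE_c$ only if, for every $i$, either $\phi(x_i)=0$ or $c\in\gamma_i$. These are closed conditions on the pair $(c,[\phi])$. A given pair is excluded by any point $x$ with $\phi(x)\neq0$ that does not lie on the cubic cone over $C$ with vertex $c$. By noetherian induction, finitely many points exclude all pairs. Then every $\cE_c$ is prioritary, and this remains true when more points are added.

The complex $Rp_*R\mathcal Hom(\cE,\cE)$ on $C$ is the direct sum of its shifted cohomology sheaves. By Lemma \ref{lem:acyclic}, each of them becomes acyclic after twisting by $\xi$. So each is a semistable vector bundle of degree zero, and its formation commutes with base change. The traceless part of $p_*\mathcal End(\cE)$ embeds into that of $p_*\mathcal End(\cF)$, which is a non-split extension of $\cO_C$ by $W\otimes A^{-1}$. This extension contains no nonzero semistable bundle of degree zero. Hence every $\cE_c$ is simple. This proves the first two assertions.

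Finally, let $\sigma\neq0$ be a section of $\Lambda$, and let $j$ be its least order of vanishing at a point of $f(C)$. It is finite because $\cP$ is irreducible. The $j$-jet of $\sigma$ gives a nonzero section of $\mathrm{Sym}^j(f^*T^*_\cP)\otimes f^*\Lambda$. This bundle is semistable of slope $\deg f^*\Lambda$, so $\deg f^*\Lambda\geq0$.
\end{proof}

\subsection{Complete curves in symplectic leaves}

Let $U\subset\cP$ be the set of $E$ such that $E|_D=V_1\oplus V_2$, where $V_1$ and $V_2$ are line bundles with the multidegrees of $\cO_D$ and $L|_D$. There are no morphisms or extensions between $V_1$ and $V_2$, so $U$ is open. It contains $f(C)$. Define
\[
\eta:U\to\Pic^0(D)=\C^*,\qquad V_2\otimes V_1^{-1}=L|_D\otimes\eta(E).
\]
By \eqref{eq:les}, this map is dominant.

\begin{lemma}\label{lem:period}
For a morphism from a smooth projective curve $Y$ to $U$, the function $\eta$ is constant on $Y$. There is an integer $e$ such that $\eta^{2e}=1$ and $\deg\lambda_\Gamma|_Y=2e\,L.\Gamma$ for every smooth curve $\Gamma\subset X$. For $f:C\to U$ we have $e=4$.
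\end{lemma}

\begin{proof}
By Tsen's theorem there is a family $\mathcal G$ on $X\times Y$. Since $\Pic^0(D)$ is affine,
\[
\mathcal G|_{D\times Y}=(V_1\boxtimes A_1)\oplus(V_2\boxtimes A_2)
\]
with $V_1$ and $V_2$ constant. Put $e=\deg A_1-\deg A_2$. For $f$ we have $A_1=\cO$ and $A_2=A^{-1}$.

Let $N=\det Rq_*R\mathcal Hom(\mathcal G,\mathcal G)\in\Pic(X)$, where $q$ is the projection to $X$. By base change, $N|_D=(L|_D\otimes\eta)^{-2e}$. A line bundle on a toric surface is determined by its degrees on the boundary curves. Hence $N=L^{-2e}$, and then $\eta^{2e}=1$. By Riemann--Roch, both $N.\Gamma$ and $-\deg\lambda_\Gamma|_Y$ equal the integral of $\mathrm{ch}_2\,R\mathcal Hom(\mathcal G,\mathcal G)$ over $\Gamma\times Y$.
\end{proof}

\begin{theorem}\label{thm:toric}
For every polarization $H$ and all $n\gg0$, the moduli space $M=M_H(2,L,n)$ is not a Mori dream space, and $-K_M$ is not big. If $L.H$ is odd, then $M$ is a smooth projective variety.
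\end{theorem}

\begin{proof}
The space $M$ is normal, and it is irreducible for $n\gg0$ \cite[Chapter 9]{HL}. If $L.H$ is odd, all its points are stable and unobstructed.

Let $M^\circ$ be the locus of $\mu_H$-stable prioritary sheaves. It is open in both $M$ and $\cP$. By Lemma \ref{lem:codim}, sections of line bundles on $\cP$ extend from $M^\circ$ to $\cP$. Fix a smooth ample curve $\Gamma$. By Lemma \ref{lem:period}, $\deg f^*\lambda_\Gamma>0$. If $-K_M$ were big, then $K_\cP^{-j}\otimes\lambda_\Gamma^{-1}$ would have a nonzero section for some $j$. This contradicts Lemma \ref{lem:curve}, since $\deg f^*K_\cP=0$.

Let $\Sigma$ be the sum of the prime divisors of $M$ that do not meet $U\cap M^\circ$. The closure $\overline\Sigma$ of $\Sigma\cap M^\circ$ in $\cP$ is disjoint from $U$, hence from $f(C)$. So $\lambda_\Gamma^{-1}(j\overline\Sigma)$ has no sections for any $j$, and $\Sigma$ is not big either.

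Suppose that $M$ is a Mori dream space. By \cite{HK} there is a birational contraction $M\dashrightarrow M'$ such that the transform $\Sigma'$ of $\Sigma$ is semiample and not big. The general fiber of the morphism defined by $\Sigma'$ has positive dimension and does not meet $\Sigma'$. Outside $\Sigma'$ and a closed subset of codimension at least two, $M'$ is isomorphic to an open subset of $U\cap M^\circ$. A general complete intersection curve through a general point of a general fiber avoids this closed subset. Therefore a general sheaf $E\in M$ lies on a complete curve in $U$.

We may take $E$ locally free and $\mu_H$-stable, with $\eta(E)$ not a root of unity. Then $e=0$ in Lemma \ref{lem:period}, so every $\lambda_\Gamma$ has degree zero on this curve. The map of Lemma \ref{lem:theta} is then constant on a curve through $E$. This contradicts its quasi-finiteness.
\end{proof}

\end{document}
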